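\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Df}{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}
\newtheorem{Qn}{Question}
\newtheorem{rk}[lemma]{Remark}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
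\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\MCor}{\mathbf{\underline{M}Cor}}
\newcommand{\MNST}{\mathbf{\underline{M}NST}}
\newcommand{\colim}{\varinjlim}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title[Extensions of modulus sheaves]{Extensions of modulus sheaves on log smooth pairs,\\ without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahn, Miyazaki, Saito and Yamazaki express the group $\Ext^q(\Ztr(M),F)$ of extensions of modulus sheaves as a colimit of cohomology groups over all modifications of $M$. Let $M$ be log smooth over a perfect field, and let $F$ be cube-invariant and extended from proper pairs. We prove that the colimit can be removed when $F$ is left continuous, and that for arbitrary $F$ it can be removed at the cost of adding the reduced boundary to the modulus. This cost is optimal in every characteristic. No resolution of singularities is used.
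\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our purpose is to compute extension groups in the category $\MNST$ of modulus sheaves with transfers of Kahn, Miyazaki, Saito and Yamazaki \cite{KMSY1}. In Voevodsky's theory the corresponding groups are the Nisnevich cohomology groups of a smooth scheme. With a modulus they involve all modifications of the boundary, and in positive characteristic these are not known to be dominated by smooth ones.

Let $k$ be a perfect field. For a modulus pair $M=(\Mb,M^\infty)$, a \emph{modification} $N\to M$ is a proper morphism $\Nb\to\Mb$ which is an isomorphism over the interior $M^\circ$, with $N^\infty$ the pull-back of $M^\infty$. An object $F\in\MNST$ defines a sheaf $F_M$ on $\Mb_\Nis$. We start from the following result \cite[Theorem 2]{KMSY1}.

\begin{theorem}[Kahn--Miyazaki--Saito--Yamazaki]\label{T1}
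The category $\MNST$ is Grothendieck abelian, and for every modulus pair $M$ and every $F\in\MNST$,
\[\Ext^q_{\MNST}(\Ztr(M),F)\simeq\colim_{N\to M}H^q_\Nis(\Nb,F_N),\]
where $N$ runs through the modifications of $M$.
\end{theorem}

In particular there is a comparison map
\[c^q(M,F):H^q_\Nis(\Mb,F_M)\to\Ext^q_{\MNST}(\Ztr(M),F).\]
Call $M$ \emph{log smooth} if $\Mb$ is smooth and $|M^\infty|$ has simple normal crossings. Question~1 of \cite{KMSY1} asks whether $c^q(M,F)$ is bijective for log smooth $M$ under the following conditions.
\begin{itemize}
\item[(i)] $F(N)\iso F(N\otimes\bcube)$ for every modulus pair $N$, where $\bcube=(\P^1,\infty)$.
\item[(ii)] $F$ is the left Kan extension $\tau_!F'$ of a presheaf with transfers $F'$ on proper modulus pairs.
\end{itemize}

To state our answer we let the modulus vary continuously. Write $M^{(n)}=(\Mb,nM^\infty)$.

\begin{Df}
For a positive rational number $s=j/\ell$, let $\Ztr(M^{(s)})$ be the presheaf $N\mapsto\MCor(N^{(\ell)},M^{(j)})$. It depends only on $s$ and $M$, and decreases when $s$ increases. For $F\in\MNST$ and a real number $r>0$, put
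\[F^s(M)=\Hom(\Ztr(M^{(s)}),F),\qquad F^{<r}=\colim_{s<r}F^s.\]
These belong to $\MNST$ (Lemma \ref{sheaf}), and $F^1=F$. We say that $F$ is \emph{left continuous} if $F^{<1}\to F$ is an isomorphism.
\end{Df}

\begin{theorem}\label{T2}
Let $F\in\MNST$ satisfy {\rm(i)} and {\rm(ii)}, let $M$ be log smooth, and let $q\ge0$.
\begin{enumerate}
\item The map $c^q(M,F^{<r})$ is bijective for every $r>0$. In particular, if $F$ is left continuous then
\[\Ext^q_{\MNST}(\Ztr(M),F)\simeq H^q_\Nis(\Mb,F_M).\]
\item Put $M^+=(\Mb,M^\infty+|M^\infty|)$, where $|M^\infty|$ is reduced. With no further condition on $F$, there is a diagonal arrow making both triangles commute in
\[\xymatrix{
H^q_\Nis(\Mb,F_M)\ar[r]^-{c^q}\ar[d]&\Ext^q_{\MNST}(\Ztr(M),F)\ar[d]\ar[dl]\\
H^q_\Nis(\Mb,F_{M^+})\ar[r]^-{c^q}&\Ext^q_{\MNST}(\Ztr(M^+),F).}\]
\end{enumerate}
\end{theorem}

Let $\sH^q_M(F)$ be the sheaf on $\Mb_\Nis$ associated with $U\mapsto\Ext^q(\Ztr(U,M^\infty|_U),F)$. By (2), the map $\sH^q_M(F)\to\sH^q_{M^+}(F)$ vanishes for $q>0$. The next result shows that $M^+$ is the best possible choice.

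\begin{theorem}\label{T3}
Over any perfect field there is $F\in\MNST$ satisfying {\rm(i)} and {\rm(ii)} with the following property. For every log smooth $M$, the sheaf $\sH^1_M(F)$ has nonzero stalk at every point of codimension $\ge2$ in $\Mb$ which lies on exactly one component of $M^\infty$.
\end{theorem}

Indeed, let $\Mb$ be connected of dimension $\ge2$, and let $D\ge M^\infty$ have the same multiplicity as $M^\infty$ along some component of $M^\infty$. The two divisors agree near a general closed point of this component, so $\sH^1_M(F)\to\sH^1_{(\Mb,D)}(F)$ is nonzero.

\begin{Rk}
Theorem \ref{T2} does not assume that $F$ is semipure, \emph{i.e.}\ that $F(M)\to F(M^\circ,\emptyset)$ is injective. It applies to the modulus sheaf $\widetilde G$ attached to any reciprocity sheaf $G$ (\S\ref{s.rec}). Part (1) implies that $H^q_\Nis(\Mb,F^{<r}_M)$ is functorial for all modulus correspondences between log smooth pairs, hence invariant under all modifications between such pairs.
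\end{Rk}

Earlier work on the question concerns the blow-up of a smooth centre. Binda, R\"ulling and Saito \cite[Theorem 2.12]{BRS} proved invariance for semipure $F$ when the centre lies in a component of multiplicity one and is transversal to the others. R\"ulling and Saito \cite[\S6.9]{RS3} showed that invariance fails in general. Thus the negative answer to the original question is not new; Theorem \ref{T3} shows that the failure occurs over every perfect field and in every multiplicity. Hodge and Hodge--Witt sheaves were treated by Kelly--Miyazaki \cite{KM2} and Shiho \cite{Shi}. Left continuity was introduced, for pairs with rational multiplicities, by Koizumi \cite{Koi}; see Remark \ref{Qpairs} for the comparison with our definition. The result closest to Theorem \ref{T2} (1) is due to Koizumi, Miyazaki and Saito \cite[Theorem 8.28]{KMS}, who deduce from \cite{Koi} the invariance under blow-ups of smooth normal crossing centres for a general class of left continuous sheaves. Passing from such results to the colimit of Theorem \ref{T1} requires resolution of singularities.

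We never factor or resolve a modification. In \S2 we reduce Theorem \ref{T2} to a vanishing statement on a non-archimedean polydisc. That statement is proved in \S5 one variable at a time, over arbitrary valuations of the remaining variables. This plan is modelled on the work of van der Put \cite{vdP} and Bartenwerfer \cite{Bar} on overconvergent sheaves; valuations were brought into the sheaf theory of modulus pairs in \cite{KM1}. The use of transfers for the one variable step follows Voevodsky and, in rigid geometry, Ayoub \cite[\S2.2]{Ayo}. Unlike Ayoub's presheaves, ours are defined only on algebraic varieties and are not invariant under the unit disc. The substitute is an analytic reciprocity law for the kernel and cokernel of $F(M)\to F(M^\circ,\emptyset)$, proved in \S4.

We do not determine all sheaves for which the maps $c^q$ are bijective. In particular the following is left open in positive characteristic.

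\begin{Qn}
Let $F$ satisfy (i) and (ii), and suppose that its cohomology on log smooth pairs is invariant under blow-ups of smooth normal crossing centres in the boundary. Is $c^q(M,F)$ bijective for log smooth $M$, even if $F$ is not left continuous?
\end{Qn}

\subsection*{Notation and conventions}
We use the notation of \cite{KMSY1}. A smooth scheme $Y$ is identified with $(Y,\emptyset)$. Functors are extended to cofiltered limits with affine transition maps by taking colimits. For a field extension $K/k$, the ring $K\{t_1,\dots,t_d\}$ is the henselisation of $K[t_1,\dots,t_d]$ at the origin. Until the end of \S\ref{s.end} we fix $F\in\MNST$ satisfying (i) and (ii), a real number $r>0$, and we put
\[E=F^{<r}.\]

\section{Modulus sheaves}

\subsection{Cohomology}
We write $H^q(M,-)$ for $\Ext^q_{\MNST}(\Ztr(M),-)$. Modifications are isomorphisms in $\MCor$. For an elementary Nisnevich square over $\Mb$, with the induced moduli, the sequence
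\begin{equation}\label{MV}
0\to\Ztr(W)\to\Ztr(U)\oplus\Ztr(V)\to\Ztr(M)\to0
\end{equation}
is exact in $\MNST$, and a presheaf with transfers is a sheaf if and only if it takes all such squares to left exact sequences \cite[Theorem 4.5.7, Lemma 4.2.3]{KMSY1}. So the groups $H^q$ have Mayer--Vietoris sequences, and Nisnevich descent gives a spectral sequence
\begin{equation}\label{ss}
H^p_\Nis(\Mb,\sH^q_M(-))\Rightarrow H^{p+q}(M,-)
\end{equation}
with edge maps $c^p$. If $M^\infty=\emptyset$, then $c^p$ is bijective by Theorem \ref{T1}.

\subsection{Reciprocity sheaves}\label{s.rec}
Condition (ii) will be used in the following form.

\begin{lemma}\label{Mrec}
If $D,C$ are effective Cartier divisors on $X$ and $(X,D+C)$ is a modulus pair, then $\colim_nF(X,D+nC)\iso F(X-|C|,D)$.
\end{lemma}

\begin{proof}
Since $\tau_!$ preserves colimits and representable presheaves, it is enough to treat $\Ztr(L)$ with $L$ proper. Left properness is then automatic. A correspondence which is admissible over $X-|C|$ can violate the modulus condition only along finitely many prime divisors over $|C|$, so it becomes admissible for large $n$.
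\end{proof}

A Nisnevich sheaf with transfers $G$ on smooth schemes is a \emph{reciprocity sheaf} \cite{KSY2} if for every $a\in G(Y)$ there is a proper pair $L$ with $L^\circ=Y$ such that $\Gamma_0^*a=\Gamma_1^*a$ for all smooth $S$ and all $\Gamma\in\MCor(S\otimes\bcube,L)$. Here $\Gamma_0,\Gamma_1$ are the restrictions to $0,1\in\P^1$. This property is stable under filtered colimits. By (i) and Lemma \ref{Mrec}, the sheaf $Y\mapsto F(Y\otimes N)$ has it for every modulus pair $N$.

A reciprocity sheaf $G$ is the restriction to smooth schemes of a semipure $\widetilde G\in\MNST$ satisfying (i) and (ii); see \cite[\S1]{RS1}. We use the following special cases of \cite[Theorem 9.3]{Sai} and \cite[Lemma 2.10]{BRS}: if $S$ is the henselisation of a smooth scheme at a point, then
\begin{equation}\label{saito}
H^q_\Nis(\P^1_S,\widetilde G_{S\otimes\bcube})=0\quad\text{and}\quad H^q_\Nis(\A^1_S,G)=0\qquad(q>0).
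\end{equation}

For a field extension $K/k$ and $J\subset\{1,\dots,d\}$, put $S_{d,J}=\Spec K\{t_1,\dots,t_d\}[t_j^{-1}:j\in J]$. We call the schemes $S_{d,J}\times\A^a\times\Gm^b$ \emph{standard}. If $Y=S_{d,J}$, $i\notin J$ and $Y'=\{t_i=0\}\subset Y$, then
\begin{equation}\label{square}
\begin{CD}Y[t_i^{-1}]@>>>Y\\@VVV@VVV\\Y'\times\Gm@>>>Y'\times\A^1\end{CD}
\end{equation}
is a limit of elementary Nisnevich squares.

\begin{lemma}\label{std}
If $G$ is a reciprocity sheaf and $Y$ is standard, then $H^q_\Nis(Y,G)=0$ for $q>0$.
\end{lemma}

\begin{proof}
Let $S$ be as in \eqref{saito}. The kernel and cokernel of $G\to\widetilde G_{S\otimes\bcube}$ on $\P^1_S$ are supported on the henselian local scheme $S\times\infty$. Hence $H^q(\P^1_S,G)=0$ for $q\ge2$. The usual affine cover of $\P^1$ now gives $H^q(S\times\Gm,G)=0$ for $q>0$. Since $G(-\times\A^1)$ and $G(-\times\Gm)$ are reciprocity sheaves, the Leray spectral sequence reduces us to $Y=S_{d,J}$. The case $J=\emptyset$ is trivial, and \eqref{square} gives the general case by induction on the cardinality of $J$.
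\end{proof}

\subsection{Fractional multiples of the modulus}

\begin{lemma}\label{sheaf}
The presheaves $F^s$ and $F^{<r}$ belong to $\MNST$.
\end{lemma}

\begin{proof}
The pairs $N$ and $N^{(\ell)}$ have the same modifications and the same Nisnevich covers. So precomposition with $(-)^{(\ell)}$ is exact on $\MNST$. Apply it to \eqref{MV} for $M^{(j)}$, and then apply $\Hom(-,F)$: this shows that $F^{j/\ell}$ is a sheaf. The sheaf condition is stable under filtered colimits. (Conditions (i) and (ii) are not used here.)
\end{proof}

A \emph{principal pair} is a modulus pair $M=(X,\dv\pi)$ with a given equation $\pi\in\sO(X)$. For a prime $\ell$ invertible in $k$ and $j\ge1$, put
\[M_{j,\ell}=(X[\pi^{1/\ell}],\dv\pi^{j/\ell}).\]
The projection $\rho:M_{j,\ell}^\circ\to M^\circ$ is finite \'etale of degree $\ell$. It and its transpose define maps
\begin{equation}\label{kum}
\Ztr(M^{(j/\ell)})\xrightarrow{{}^t\rho}\Ztr(M_{j,\ell})\xrightarrow{\rho}\Ztr(M^{(j/\ell)})
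\end{equation}
whose composite is multiplication by $\ell$. They are natural for \emph{$\pi$-linear} correspondences between principal pairs, that is, those on whose support the two given equations agree.

\begin{lemma}\label{kummer}
On principal pairs and $\pi$-linear correspondences, $E$ is the colimit of a sequence of finite direct sums of functors $M\mapsto F(M_{j,\ell})$. In particular $Y\mapsto E(Y\otimes M)$ is a reciprocity sheaf for every principal pair $M$.
\end{lemma}

\begin{proof}
Given $s<s'$, choose $j/\ell$ and $j'/\ell'$ in $[s,s']$ with $\ell\ne\ell'$. By \eqref{kum} and a B\'ezout relation, $F^s(M)\to F^{s'}(M)$ factors naturally through $F(M_{j,\ell})\oplus F(M_{j',\ell'})$. Apply this along a sequence increasing to $r$.
\end{proof}

\begin{rk}\label{Qpairs}
Suppose that $F$ extends to a presheaf with transfers $F'$ on the pairs with rational multiplicities of \cite{Koi}. For principal $D$, the kernel and cokernel of $F'(X,\frac j\ell D)\to F^{j/\ell}(X,D)$ are killed by $\ell$, by \eqref{kum}. Hence $F^{<1}(X,D)=\colim_{\varepsilon\to0}F'(X,(1-\varepsilon)D)$, which is the colimit occurring in Koizumi's definition of left continuity.
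\end{rk}

\section{Reduction to the polydisc}

We call $M$ \emph{acyclic} if $H^q(M,E)=0$ for all $q>0$. For $\ba\in\mathbb N^m$ put $L(\ba)=(\A^m,\dv x_1^{a_1}\cdots x_m^{a_m})$.

\subsection{From fields to standard schemes}

\begin{lemma}\label{spread}
Suppose that $\A^n_K\otimes L(\ba)$ is acyclic for all $n\ge0$ and all fields $K/k$. Then $Y\otimes L(\ba)$ is acyclic for every standard $Y$.
\end{lemma}

\begin{proof}
We use the classical effacement argument (cf.\ \cite{CHK}). Put $h^q_n(U)=H^q((U\times\A^n)\otimes L(\ba),E)$ and $S_d=S_{d,\emptyset}$. We first show by induction on $d$ that $h^q_n(S_d)=0$ for all $q>0$, $n$ and $K$. The case $d=0$ is the hypothesis.

Let $\alpha\in h^q_n(S_d)$. It vanishes over the generic point, hence over $S_d[f^{-1}]$ for some $f\ne0$. After a substitution $t_i\mapsto t_i+t_d^{n_i}$ $(i<d)$, henselian Weierstrass preparation lets us assume that $f$ is a distinguished polynomial in $t_d$. Then $S_d\to S_{d-1}\times\A^1$ is an isomorphism over $\{f=0\}$. By Mayer--Vietoris, $\alpha$ comes from $h^q_n(S_{d-1}\times\A^1)=h^q_{n+1}(S_{d-1})=0$.

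As $k$ is perfect, the henselisations of smooth schemes are of the form $S_d$. Nisnevich descent along $Y$ therefore gives $H^q(Y\otimes L(\ba),E)=H^q_\Nis(Y,E(-\otimes L(\ba)))$ for smooth $Y$, and then for standard $Y$ by a limit. We conclude by Lemmas \ref{kummer} and \ref{std}.
\end{proof}

\subsection{From smooth divisors to normal crossings}

\begin{prop}\label{reduction}
Suppose that $\A^n_K\otimes(\A^1,a\cdot0)$ is acyclic for all $n\ge0$, $a\ge1$ and $K/k$. Then $\sH^q_M(E)=0$ for all log smooth $M$ and all $q>0$.
\end{prop}

\begin{proof}
First we show that $Y\otimes L(\ba)$ is acyclic for all standard $Y$ and all $\ba$, by induction on $\sum a_i$. If $\ba$ has at most one nonzero entry, this follows from Lemma \ref{std}, the hypothesis and Lemma \ref{spread}. Otherwise we may assume $0<a_1\le a_2$. The blow-up of $\{x_1=x_2=0\}$ is a modification of $L'=L(a_1,a_2-a_1,a_3,\dots)$. One of its two charts is $L(\ba)$, and the intersection of the charts is $L''=\Gm\otimes L(a_2,a_3,\dots)$. By induction $Y\otimes L'$ and $Y\otimes L''$ are acyclic. Hence so is $Y\otimes L(\ba)$, by Mayer--Vietoris.

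Next we show that $(S_{d,J},\sum_{i\notin J}b_i\dv t_i)\otimes L(\ba)$ is acyclic for all $b_i\ge0$ and all $\ba$, by induction on the number of nonzero $b_i$. If there is none, we have just done this. Otherwise choose $i$ with $b_i>0$, and use \eqref{square} with the modulus $b_i\cdot0$ on $\A^1$. The induction hypothesis applies to $Y[t_i^{-1}]$. It also applies to $Y'\times\A^1$, with $\ba$ replaced by $(b_i,\ba)$. Mayer--Vietoris gives the claim for $Y$.

Taking $J$ and $\ba$ empty, we get the vanishing of all stalks of $\sH^q_M(E)$.
\end{proof}

\section{The boundary of a principal pair}

\subsection{Algebras}\label{s.alg}
Let $\sB$ be the category of $k[\pi]$-algebras $B$ without $\pi$-torsion such that
\[A:=B[1/\pi]\]
is a filtered colimit of smooth $k$-algebras. The objects of finite type define principal pairs $(\Spec B,\dv\pi)$, and every object is a filtered colimit of these. Thus $F(B)$, $E(B)$ and $H^q(B,E)$ are defined on $\sB$, and commute with filtered colimits. Note that $A\in\sB$ has empty modulus.

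Let $B^h$ be the henselisation of $B$ along $\pi$; we call $B$ \emph{henselian} if $B=B^h$. Our main objects are
\[T_F(B)=\Ker\big(F(B^h)\to F(B^h[1/\pi])\big),\qquad Q_F(B)=\Coker\big(F(B^h)\to F(B^h[1/\pi])\big),\]
and the functors $T_E,Q_E$ defined in the same way.

Fix a value $0<|\pi|<1$. Let $\widehat A$ be the Banach $k((\pi))$-algebra $\widehat B[1/\pi]$, and $\sM(B)$ its Berkovich spectrum. This is the compact space of multiplicative seminorms on $A$ which are $\le1$ on $B$ and take the given value on $\pi$. We use the following facts; see \cite[\S\S1.2--1.3]{Ber} and \cite[Tag 09XD]{St}.
\begin{itemize}
\item[(B1)] If $f\in A$ and $|f|<1$ on $\sM(B)$, then a power of $f$ lies in $\pi B$. So $f$ is integral over $B$.
\item[(B2)] If $f\in A$ has no zero on $\sM(B)$, then $f$ divides an element of $1+\pi B$. So $f$ is invertible in $B^h[1/\pi]$.
\item[(B3)] Whether a pair $(R,I)$ is henselian depends only on the non-unital ring $I$. The property is stable under integral base change and passes to ideals contained in $\sqrt I$.
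\end{itemize}

Let $R$ be a finite locally free $A$-algebra. If $B'\in\sB$ and $B'\to R$ is a $k[\pi]$-homomorphism whose image is integral over $B$, then the cycle of $\Spec R$ defines a transfer map $F(B')\to F(B)$. Indeed, after descent to algebras of finite type, this cycle is a $\pi$-linear correspondence whose closure is finite over the source. Likewise, a $k$-morphism $\Spec R\to Y$ to a smooth affine scheme defines $F(Y)\to F(A)$, and \emph{this map factors through $F(B)$ if the image of $\sO(Y)$ is integral over $B$}.

For $f\in A$ we have the algebras
\begin{equation}\label{laurent}
B[f]\subset A,\qquad B[f^{-1}]\subset A[f^{-1}],\qquad B[f,f^{-1}]\subset A[f^{-1}].
\end{equation}
They are the two charts of the closure of the graph of $f$ in $\P^1_B$, and their intersection. Hence they give a Mayer--Vietoris sequence for $H^*(B,E)$.

\subsection{Overconvergence}
A map $B\to B'$ in $\sB$ is an \emph{analytic equivalence} if $B'[1/\pi]$ is a localisation of $A$ and $\sM(B')=\sM(B)$.

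\begin{prop}\label{over}\
\begin{enumerate}
\item If $B\subset B'\subset A$ and $\sM(B')=\sM(B)$, then $E(B)\iso E(B')$.
\item The functors $T_E$ and $Q_E$ invert analytic equivalences.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume $B'=B[b]$. By (B1) all $\pi b^m$ are integral over $B$, so adjoining them does not change $E(B)$. It therefore suffices to prove, for any $B\in\sB$ and $b\in A$, that
\[\theta:\colim_mE(B_m)\to E(B[b]),\qquad B_m=B[\pi b,\dots,\pi b^m],\]
is bijective. For this we may take $B$ of finite type. Let $M_m$ and $M$ be the pairs defined by $B_m$ and $B[b]$. Let $X\subset\P^1_B$ be the closure of the graph of $b$, and $C$ its divisor at infinity. Thus $X\to\Spec B$ is a modification and $X-|C|=\Spec B[b]$.

Take $s=j/\ell<s'<r$, and put $X_n=(X[\pi^{1/\ell}],\dv\pi^{j/\ell}+nC)$. Then $F(M_{j,\ell})=\colim_nF(X_n)$ by Lemma \ref{Mrec}. A valuation $v$ which is nonnegative on $B_m$ satisfies $mv(C)\le v(\pi)$. So for $m\ge n/(s'-s)$ the correspondence ${}^t\rho$ defines a map
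\begin{equation}\label{tr}
F(X_n)\to F^{s'}(M_m).
\end{equation}
If $a\in F^s(M)$, extend $\rho^*a$ to some $X_n$ and apply \eqref{tr}: this shows that $\ell a$ lies in the image of $\theta$. If $a\in F^s(M_0)$ vanishes in $F^s(M)$, then $\rho^*a\in F(X_0)$ vanishes on some $X_n$, and \eqref{tr} shows that $\ell a$ vanishes in some $E(B_m)$. The same holds with any $M_m$ in place of $M_0$, on replacing $B$ by $B_m$. A given element of the kernel or cokernel of $\theta$ is thus killed by all large primes $\ell$, and so it is zero.

(2) Replace $B$ and $B'$ by $B^h$ and $B'\otimes_BB^h$. By (B2) we then have $B\subset B'\subset A$. The ring $B+\pi B'$ is integral over $B$ by (B1). So it is henselian along $\pi$, hence along its ideal $\pi B'$. By (B3) the algebra $B'$ is henselian, and (1) applies.
\end{proof}

\subsection{Valuative algebras}
We call $B\in\sB$ \emph{valuative} if for each $f\in A$ one of the maps $B\to B[f]$, $B\to B[f^{-1}]$ is an isomorphism. Suppose in addition that $\pi\notin B^\times$. The non-units of $A$ then lie in $\fm=\bigcap\pi^nB$, which is a proper ideal of $A$. So $A$ is local, and $B$ is the inverse image of a valuation ring $V$ of $K=A/\fm$ with $V[1/\pi]=K$. The space $\sM(B)$ consists of one absolute value on $K$, and $\widehat A=\widehat K$. The prime ideal $\fp=\sqrt{\pi B}$ is $\{|f|<1\}$, and $B_\fp=\{|f|\le1\}$.

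Let $B'$ be a local ind-\'etale $B$-algebra with $\pi\notin B'^\times$. Then $\fm B'$ is an ideal of $B'[1/\pi]$ contained in the radical of $B'$. The quotient $B'/\fm B'$ is local and ind-\'etale over $V$, so it is a valuation ring in which every element is a unit times an element of $V$. It follows that $B'$ is valuative and that $B'\otimes_BB_\fp=B'_{\fp'}$, with $\fp'=\sqrt{\pi B'}$. In particular $B^h$ is valuative.

\begin{lemma}\label{point}
If $B$ is valuative and henselian, then $H^q(B,E)=H^q(A,E)=0$ for $q>0$.
\end{lemma}

\begin{proof}
We may assume $B\ne0$. By (B3), $A$ and $B_\fp$ are henselian local rings. This settles the case of $A$.

Suppose first that $B$ is henselian along its maximal ideal. By Theorem \ref{T1}, a class of positive degree comes from an algebra $B_0$ of finite type, and dies on a Nisnevich cover of a modification of $\Spec B_0$. By Raynaud--Gruson \cite[5.7.12]{RG} we may take for the modification the blow-up of an ideal containing a power of $\pi$. Such an ideal becomes invertible in $B$. So $\Spec B$ lifts to the blow-up and then to the cover, and the class vanishes.

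In general it suffices to show $H^q(B,E)\simeq H^q(B_\fp,E)$, since the first case applies to $B_\fp$. By Nisnevich descent on $\Spec B$, it is enough to compare the cohomology of $B'$ and of $B'\otimes_BB_\fp$ when $B'$ is the henselisation of $B$ at a prime. If $\pi\in B'^\times$, the two rings coincide. Otherwise they are $B'$ and $B'_{\fp'}$. Both have no higher cohomology by the first case, and their $H^0$ agree by Proposition \ref{over} (1).
\end{proof}

\section{Analytic reciprocity}

\subsection{The statement}
Let $B\in\sB$. A \emph{frame} over $B$ is a fraction $\varphi=p_0/p_1$, where $p_0,p_1\in A[z]$ generate the unit ideal, $p_0$ has invertible leading coefficient and degree $d\ge1$, and $\deg p_1<d$. It defines a finite locally free map $\P^1_A\to\P^1_A$ fixing $\infty$, and $A[z,p_1^{-1}]$ is free over $A[\varphi]$ with basis $1,\dots,z^{d-1}$. For large $e$,
\[B(\varphi)=B[\varphi]\oplus\bigoplus_{0<i<d}\pi^eB[\varphi]z^i\]
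is an object of $\sB$ with spectrum $\{|\varphi|\le1\}$. The choice of $e$ does not affect our functors. We write $\sO(|\varphi|\ge1)$ for the Banach algebra deduced from the ring of $\varphi^{-1}(\P^1_A-0)$ by the base change $A[\varphi^{-1}]\to\widehat A\langle\varphi^{-1}\rangle$.

Let $P$ be one of $T_F,Q_F,T_E,Q_E$. Let $f\in A[z]$ be monic, without zeros on $\{|\varphi|\ge1\}$. Apply (B2) to the norm of $p_1$ in $B^h[1/\pi][z]/(f)$, and (B1) to the characteristic polynomial of $\varphi$. We find that $B(\varphi)$ maps to a finite $B^h$-subalgebra of this ring, and therefore so does $B(\varphi)^h$. Transfer gives
\[f^*:P(B(\varphi))\to P(B),\qquad (ff')^*=f^*+f'^*.\]
A quotient $g=f/f'$ of two such polynomials is called \emph{admissible}, and we put $g^*=f^*-f'^*$. If $\deg f=\deg f'$, we say that $g$ has degree $0$; it then defines an element of $\sO(|\varphi|\ge1)$.

\begin{thm}\label{AR}
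Let $a\in P(B(\varphi))$, and let $g_N=f_N/f'_N$ be admissible fractions of degree $0$ which tend to $1$ in $\sO(|\varphi|\ge1)$. Then $g_N^*a=0$ for all large $N$.
\end{thm}

By Lemma \ref{kummer} it suffices to treat $T_F$ and $Q_F$: one applies these cases to $B[\pi^{1/\ell}]$, with $\pi^{j/\ell}$ in the role of $\pi$. We may assume that $B$ is henselian.

\subsection{Proof of Theorem \ref{AR}: case of the kernel}
The data $\varphi$ and $a\in T_F(B(\varphi))$ come from some $B_0\to B$ with $B_0$ of finite type; put $A_0=B_0[1/\pi]$. Let $X$ be the normalisation of $\P^1_{B_0}$ in $\varphi:\P^1_{A_0}\to\P^1_{A_0}$, and let $X'\subset X$ be the complement of $\{\pi=\varphi^{-1}=0\}$. The element $a$ is a section of $F$ on an \'etale neighbourhood of $\{\pi=0\}$ in $X'$, and it vanishes on the interior. So it glues with the zero section on $\P^1_{A_0}$ to an element of $F(X',\dv\pi)$. Let $\widetilde X$ be the blow-up of $\{\pi=\varphi^{-1}=0\}$, with exceptional divisor $C$. By Lemma \ref{Mrec}, $a$ extends to $L=(\widetilde X,\dv\pi+mC)$ for some $m$.

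For large $N$ we have
\[|f_N-f'_N|<|\pi|^m|f'_N|\quad\text{wherever }|\varphi|\ge1.\]
By compactness, this already holds over an algebra $B_1$ of finite type with $B_0\to B_1\to B$. Let $\Gamma$ be the cycle of $\{(1-\lambda)f'_N+\lambda f_N=0\}$, which is finite and flat over $B_1[1/\pi][\lambda]$. We claim that it defines a morphism $(\Spec B_1,\dv\pi)\otimes\bcube\to L$. It is left proper because $\widetilde X$ is proper over $B_0$. Let $v$ be a discrete valuation of a component of $\Gamma$, nonnegative on $B_1$. We must check that $mv(C)\le\max(0,v(\lambda^{-1}))$. If $v(C)>0$, then $v(\pi)>0$ and $v(\varphi)<0$. Since $\lambda^{-1}=1-g_N$ on $\Gamma$, we get $v(\lambda^{-1})\ge mv(\pi)\ge mv(C)$, as required. Now (i) gives $f_N^*a=f'^*_Na$.\qed

\subsection{Proof of Theorem \ref{AR}: case of the cokernel}
A section of $Q_F$ is represented only on an \'etale neighbourhood of the boundary, so the homotopy has to be built on a covering of the line. We arrange that this covering contains a region where the section extends over the boundary, and we move the error term there.

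\begin{lemma}\label{tube}
Every smooth closed subscheme $Y_1\subset\A^n$ is a retract of a smooth affine scheme $Y$ having a finite flat map $x:Y\to\A^n$ which is \'etale along $Y_1$.
\end{lemma}

\begin{proof}
Let $Y$ be the normal bundle of $Y_1$, and $I$ the ideal of the zero section. A splitting of the normal sequence extends the embedding to a map $x:Y\to\A^n$ which is \'etale along $Y_1$. As $\sO(Y)/I^2$ is finite over $k[x]$, there are $y_1,\dots,y_m\in I^2$ such that $\sO(Y)$ is finite over $k[x,y]$. If $m>0$, the $x_i,y_j$ are algebraically dependent. As in Nagata's proof of Noether normalisation, subtracting suitable positive powers of $y_m$ from the other generators makes $y_m$ integral over them. Repeating this, we make $x$ finite without changing it modulo $I^2$. It is flat since $Y$ is smooth of pure dimension $n$.
\end{proof}

Fix a finite flat map $x:Y\to\A^n$ with $Y$ smooth and nonempty, and fix $a\in F(Y)$. Let $Y'\subset Y$ be the \'etale locus of $x$; it is affine. For $B\in\sB$ and $y\in Y(B^h[1/\pi])$, write $a(y)\in Q_F(B)$ for the class of $y^*a$.

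\begin{lemma}\label{alg}
Let $y\in Y'(B(\varphi)^h[1/\pi])$. Suppose that $x(y)$ is the image of some $\xi\in(1-\pi^c\varphi)A[z,p_1^{-1}]^n$, with $c\ge1$. Then Theorem \ref{AR} holds for $a(y)$.
\end{lemma}

\begin{proof}
We may assume that $B$ is henselian.

\emph{Step 1: a curve.} Pull back $Y\to\A^n$ by $\xi$. The resulting algebra is free over $A[\varphi]$ with a basis $1,e_1,\dots,e_l$, because the projective $k[x]$-module $\sO(Y)/k[x]$ is free. For large $\nu$, the elements $1$ and $\varphi^{-\nu}e_i$ span an $A[\varphi^{-1}]$-algebra. Gluing, we obtain a finite locally free map $\varphi:X\to\P^1_A$. Put $X_\infty=\{\varphi=\infty\}$ and $H=\{\varphi=\pi^{-c}\}$. We have a morphism $X-X_\infty\to Y$. So each subscheme $Z\subset X-X_\infty$ which is finite locally free over $A$ defines an element $Z^*a\in F(A)$.

Let $\overline Y$ be the normalisation of $\P^n$ in $Y$, and $Y_\infty$ the pull-back of the hyperplane at infinity. By Lemma \ref{Mrec}, $a$ extends to $L=(\overline Y,m_0Y_\infty)$ for some $m_0\ge1$. Choose $m\ge1$ such that all $\varphi^{-m}x_i^{m_0}$ are regular along $X_\infty$, and put $\sI=\sO_X(-mX_\infty)$.

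Since $1-\pi^c\varphi$ divides the $x_i$, there is $e\ge0$ such that $|x_i|<1$ at all analytic points of $X$ with $|\varphi-\pi^{-c}|<|\pi|^e$. Consider the following affinoids in the $\varphi$-line over $k((\pi))$:
\[\Omega=\{|\varphi-\pi^{-c}|\ge|\pi|^e\},\quad\Omega_+=\{|\varphi|\le1\},\quad\Omega_-=\Omega\cap\{|\varphi|\ge1\},\quad\Omega_0=\Omega_+\cap\Omega_-.\]
Here $\Omega$ is a closed disc containing $\infty$. For a line bundle $\sL$ on $X$ and $\Omega_*$ one of these affinoids, let $\sL(\Omega_*)$ be the base change of the finite projective $A[(\varphi-\pi^{-c})^{-1}]$-module $\sL(X-H)$ to $\sO(\Omega_*)\widehat\otimes\widehat A$. Tate's exact sequence for $\Omega=\Omega_+\cup\Omega_-$ splits as a sequence of Banach spaces over $k((\pi))$. Hence
\begin{equation}\label{tate}
0\to\sL(\Omega)\to\sL(\Omega_+)\oplus\sL(\Omega_-)\to\sL(\Omega_0)\to0
\end{equation}
is an exact sequence of Banach spaces. Moreover $\sL(X-H)$ has dense image in $\sL(\Omega)$.

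\emph{Step 2: a line bundle.} The point $y$ gives a section, over $B(\varphi)^h[1/\pi]$, of $X-X_\infty\to\Spec A[z,p_1^{-1}]$. It lies in the \'etale locus, so it is open and closed and defines an idempotent $\epsilon\in\sO_X(\Omega_+)$. Let $Z,Z'\subset X$ be the images under this section of $\{f_N=0\}$ and $\{f'_N=0\}$. They are open and closed in the zero schemes of $f_N$ and $f'_N$ on $X-X_\infty$. So they are effective Cartier divisors, finite free over $A$, and $g_N^*a(y)$ is the class of $Z^*a-Z'^*a$.

Put $\sL=\sO_X(Z'-Z)$. It is generated over $\Omega_-$ by $1$, and over $\Omega_+$ by
\[u=\frac{\epsilon f_N+1-\epsilon}{\epsilon f'_N+1-\epsilon}=1+\epsilon(g_N-1).\]
As $N\to\infty$, $u$ tends to $1$ in $\sO_X(\Omega_0)=\sI(\Omega_0)$. By \eqref{tate} the map $\sI(\Omega_+)\oplus\sI(\Omega_-)\to\sI(\Omega_0)$ is surjective, hence open. Successive approximation (Cartan's lemma) gives, for large $N$, a factorisation $u=u_+u_-$ with units $u_\pm\in1+\sI(\Omega_\pm)$. By \eqref{tate}, $u/u_+$ and $u_-$ glue to a generator $\sigma$ of $\sL(\Omega)$ with $\sigma\equiv1$ modulo $\sI$.

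As $X-H$ is affine, some element of $\sL(X-H)$ is congruent to $1$ modulo $\sI$. The generators form an open subset of $\sL(\Omega)$, and $(\sI\sL)(X-H)$ has dense image in $(\sI\sL)(\Omega)$. So we may take $\sigma\in\sL(X-H)$.

\emph{Step 3: a homotopy.} Consider a section of a line bundle on $X$, or on a base change of $X$, which does not vanish on $X_\infty$. Its zero scheme is proper and affine over the base. It is also flat, since the fibres of $X$ are Cohen--Macaulay curves all of whose components meet $X_\infty$. So it is finite locally free.

For large $b$, $\sigma$ is a global section of $\sL(bH)$; let $R$ be its zero scheme. Then $1$ and $\sigma$ are sections of $\sO_X(Z'+bH)$, with zero schemes $Z'+bH$ and $Z+R$. Let $\Gamma\subset X\times\A^1$ be the zero scheme of $(1-\lambda)+\lambda\sigma$. On $\Gamma$ we have $\lambda^{-1}=1-\sigma$, and $1-\sigma$ is divisible by $\varphi^{-m}$ along $X_\infty$. Descend these data to a smooth $k$-algebra $A_0$. A valuation $v$ of a component of $\Gamma$ which is nonnegative on $A_0$ has a centre on $X$. If the centre is outside $X_\infty$, then $v(x_i)\ge0$. Otherwise
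\[-m_0v(x_i)\le mv(\varphi^{-1})\le v(\lambda^{-1}).\]
Thus $\Gamma$ defines a morphism $\Spec A_0\otimes\bcube\to L$, and (i) gives
\[Z^*a-Z'^*a=bH^*a-R^*a\quad\text{in }F(A).\]
Neither $H$ nor $R$ has an analytic point over $\Omega$, so $|x_i|<1$ on both. By (B1) applied to characteristic polynomials, the images of $\sO(Y)$ in $\sO(H)$ and $\sO(R)$ are integral over $B$. Hence the right hand side comes from $F(B)$, by \S\ref{s.alg}.
\end{proof}

\begin{lemma}[Rigidity]\label{rigid}
Let $B$ be henselian and $y\in Y'(A)$. There is $e$ such that every element of $x(y)+\pi^eB^n$ is of the form $x(y')$, with $y'\in Y'(A)$ and $a(y')=a(y)$ in $Q_F(B)$.
\end{lemma}

\begin{proof}
Let $v=(v_1,\dots,v_n)$ be variables and put $B_j=B[\pi^{-j}v]$. In $\bigcup_jB_j=B+vA[v]$, the ideal $vA[v]$ is $\pi$-divisible. By (B3), $\colim_jB_j^h[1/\pi]$ is henselian along $(v)$, with quotient $A$. As $Y'$ is affine and \'etale over $\A^n$, for some $j$ there is $\tilde y\in Y'(B_j^h[1/\pi])$ with $x(\tilde y)=x(y)+v$ and $\tilde y|_{v=0}=y$.

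Choose $c\ge1$ with $\pi^cx(y)\in\pi^jB^n$. Let $B'=B[w_1,\dots,w_n]$ and substitute
\[v=(1-\pi^cz)(x(y)+\pi^jzw)-x(y)\in\pi^jB'[z]^n.\]
We get a point $y(z,w)$ with $y(0,w)=y$, to which Lemma \ref{alg} applies over $B'$ with $\varphi=z$. Taking $g_N=(z-\pi^N)/z$, we find $N$ with $a(y(\pi^N,w))=a(y)$ in $Q_F(B')$. When $w$ is specialised in $B^n$, the point $x(y(\pi^N,w))$ takes every value in $x(y)+\pi^{N+j}B^n$, because $1-\pi^{c+N}\in B^\times$.
\end{proof}

We can now finish the proof of Theorem \ref{AR}. Since $B(\varphi)^h[1/\pi]$ is a filtered colimit of smooth algebras, Lemma \ref{tube} shows that every element of $Q_F(B(\varphi))$ has the form $a(y)$, for suitable $Y,x,a$ and a point $y$ of $Y'$. Choose $\xi_0\in A[z,p_1^{-1}]^n$ close to $x(y)$, and then $c$ so large that $\xi=(1-\pi^c\varphi)\xi_0$ is still close to $x(y)$. By Lemma \ref{rigid} for $B(\varphi)^h$, we may assume $x(y)=\xi$. Lemma \ref{alg} then applies.\qed

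\section{Acyclicity of the polydisc}

\subsection{Compact subsets of the line}\label{s.line}
In \S\S\ref{s.line}--\ref{s.ML} we fix a valuative $B$ with $\pi\notin B^\times$. We let $K$ be the residue field of $A$, and $\bP$ the Berkovich projective line over $\widehat K$, with coordinate $z$. We also fix $n\ge0$, and let $P$ be one of the functors
\[B'\mapsto T_E(B'[z_1,\dots,z_n]),\qquad B'\mapsto Q_E(B'[z_1,\dots,z_n]).\]
It commutes with filtered colimits and finite products, inverts henselisation and analytic equivalences, and satisfies Theorem \ref{AR}.

The space $\bP$ is compact, locally arcwise connected and uniquely arcwise connected \cite[\S4.2]{Ber}. Hence the intersection of two connected subsets is connected, and each component of the complement of a nonempty compact connected set has exactly one boundary point. For $\xi\ne\infty$, a component of $\bP-\{\xi\}$ not containing $\infty$ is an open disc $\{|f|<\delta\}$ with $f\in\widehat K[z]$. We recall a form of Runge's theorem.

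\begin{lemma}\label{runge}
Let $C_0,C_1\subset\bP$ be disjoint nonempty compact sets with $\infty\in C_1$. There is $u\in K(z)$ with $|u|<1$ on $C_0$, $|u|>1$ on $C_1$ and $u(\infty)=\infty$.
\end{lemma}

\begin{proof}
Put $C=C_0\cup C_1$. The arc from a point of $C_0$ to a point of $C_1$ contains a point $\xi\notin C$. So there is an open disc $D=\{|f|<\delta\}$ with boundary $\xi$ which contains exactly one of the two ends. As $D\cap C$ is compact, the characteristic function $1_D$ is the uniform limit on $C$ of $(1+(f^a\pi^b)^N)^{-1}$, for suitable integers $a,b$. By compactness, $1_{C_1}$ is a polynomial in finitely many such $1_D$. So there is $\chi\in K(z)$ with $|\chi-1_{C_1}|<1$ on $C$. Take $u=\chi/(\chi(\infty)-\chi)$.
\end{proof}

Such a function $u$ lifts to a frame over $B$. For a compact set $C\subset\bP-\{\infty\}$, let $A_C$ be the localisation of $A[z]$ at the polynomials without zeros on $C$, and put
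\[B_C=\{f\in A_C:|f|\le1\text{ on }C\},\qquad P(C)=P(B_C).\]
We have $\sM(B_C)=C$ by Lemma \ref{runge}. Call a $B$-algebra $B'\in\sB$ \emph{planar} if $B'[1/\pi]$ is given as a localisation of $A[z]$. Then $C=\sM(B')$ is a compact subset of $\bP-\{\infty\}$, and $B'\to B_C$ is an analytic equivalence, so $P(B')=P(C)$. We deduce two properties.
\begin{itemize}
\item[(P1)] $P$ takes filtered intersections of compact sets to colimits. In particular $P(C)$ is the colimit of the $P(B(\varphi))$ over the frames with $|\varphi|<1$ on $C$.
\item[(P2)] $P(C\sqcup C')=P(C)\oplus P(C')$.
\end{itemize}
For (P2), take $u$ as in Lemma \ref{runge} for $C$ and $C'\cup\{\infty\}$. For large $N$, the element $\chi=(1+u^N)^{-1}$ of $B'=B_{C\sqcup C'}$ is idempotent modulo $\pi$. So $B'^h=B'[\chi^{-1}]^h\times B'[(1-\chi)^{-1}]^h$.

\subsection{Cauchy operators}
A \emph{part} of an open subset of $\bP$ is a union of its connected components.

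\begin{prop}\label{cauchy}
Let $C,W\subset\bP-\{\infty\}$ be compact, and let $D$ be a part of $\bP-C$ disjoint from $W$. There are homomorphisms $\kappa_D:P(C)\to P(W)$, compatible with shrinking $W$, such that:
\begin{enumerate}
\item $\kappa_{D\sqcup D'}=\kappa_D+\kappa_{D'}$;
\item $\kappa_{\bP-C}$ is the identity when $W=C$;
\item if $C'\subset C$ is compact and $D'$ is a part of $\bP-C'$ disjoint from $W$, then $\kappa_{D'}(a|_{C'})=\kappa_{D'-C}(a)$ for $a\in P(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $a\in P(C)$, choose a frame $\varphi$ with $|\varphi|<1$ on $C$, and an extension $\tilde a\in P(B(\varphi))$. The affinoid $Z=\{|\varphi|\ge1\}$ is the disjoint union of the affinoids $Z\cap D$ and $Z-D$. Extend scalars to $B_W$, whose coordinate we call $w$. Let $\gamma_D$ be the function equal to $z-w$ on $Z\cap D$ and to $1$ on $Z-D$.

There are admissible fractions $g_N$ over $B_W$ such that $g_N/\gamma_D\to1$ in $\sO(|\varphi|\ge1)$. Indeed, Lemma \ref{runge} gives $u$ with $|u|<1$ on $Z\cap D$, $|u|>1$ on $Z-D$ and $u(\infty)\in\{0,\infty\}$. (If one of the two sets is empty, replace it by a point outside $Z$.) Lift $u$ to a quotient $u_0/u_1$ of coprime polynomials over $A$ with invertible leading coefficients, and put
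\[g_N=\frac{u_0^N+(z-w)u_1^N}{u_0^N+u_1^N}.\]
For $N\ge2$ the numerator and denominator have the same invertible leading coefficient. We have
\[\frac{g_N}{\gamma_D}=\frac{1+u^N(z-w)^{-1}}{1+u^N}\ \text{ on }Z\cap D,\qquad\frac{g_N}{\gamma_D}=\frac{1+(z-w)u^{-N}}{1+u^{-N}}\ \text{ on }Z-D.\]
On $Z\cap D$ the function $(z-w)^{-1}$ is regular because $D\cap W=\emptyset$, and on $Z-D$ the function $(z-w)/u$ is regular. So both expressions tend to $1$, and $g_N$ is admissible for large $N$.

By Theorem \ref{AR} applied to $g_{N+1}/g_N$, the sequence $g_N^*\tilde a\in P(W)$ is eventually constant. Let $\kappa_D(a)$ be its value. By the same theorem, any other sequence with $g_N/\gamma_D\to1$ gives the same value. Two choices of $(\varphi,\tilde a)$ agree on a third, smaller neighbourhood $\{|\varphi'|\le1\}$ of $C$, and a sequence chosen for $\varphi'$ serves for both. So $\kappa_D$ is well defined and additive. For (1), use the product of two sequences. For (2), use $g_N=z-w$. For (3), note that a sequence chosen for $D'$ and a small neighbourhood of $C'$ also serves for $D'-C$ and $\varphi$.
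\end{proof}

\subsection{The Mittag-Leffler sequence}\label{s.ML}

\begin{prop}\label{ML}
Let $C_1,C_2\subset\bP-\{\infty\}$ be compact, with union $C$ and intersection $C_{12}$. Then
\[0\to P(C)\to P(C_1)\oplus P(C_2)\to P(C_{12})\to0\]
is exact.
\end{prop}

\begin{proof}
By (P1) we may assume that the $C_i$ are affinoid, so that $C$ has finitely many components. By (P2) we may then assume $C$ connected and nonempty. Let $D_1$ be the union of the components of $\bP-C$ whose boundary point lies in $C_1$, and let $D_2$ be the union of the others. Then $D_i$ is a part of $\bP-C_i$.

For $a\in P(C)$, Proposition \ref{cauchy} gives $a=\kappa_{D_1}(a|_{C_1})+\kappa_{D_2}(a|_{C_2})$. This proves exactness on the left.

Let $a_i\in P(C_i)$ have the same restriction $a_{12}$ to $C_{12}$, and put $a=\kappa_{D_1}(a_1)+\kappa_{D_2}(a_2)\in P(C)$. We claim that $D'=(\bP-C_1)-D_1$ is a part of $\bP-C_{12}$. If not, a component $U$ of $D'$ has a boundary point $\xi\in C_1-C_2$. Let $U'$ be a connected neighbourhood of $\xi$ disjoint from $C_2$. Then $U\cap U'$ is connected, misses $C$, and has $\xi$ in its closure. So it lies in $D_1$, which is absurd. Since $D'-C_2=D_2$, we now have in $P(C_1)$
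\[a_1-\kappa_{D_1}(a_1)=\kappa_{D'}(a_1)=\kappa_{D'}(a_{12})=\kappa_{D_2}(a_2).\]
Thus $a|_{C_1}=a_1$. If $D_0$ is the union of the components of $\bP-C$ with boundary point in $C_{12}$, then $\kappa_{D_0}(a_1)=\kappa_{D_0}(a_{12})=\kappa_{D_0}(a_2)$. So $a$ is unchanged when the roles of $C_1$ and $C_2$ are exchanged, and $a|_{C_2}=a_2$ as well.

Finally, a component of $\bP-C_{12}$ meets $C$ in a connected set, so it misses $C_1$ or $C_2$. Write $\bP-C_{12}=D'_1\sqcup D'_2$ with parts $D'_i$ disjoint from $C_i$. Any $a\in P(C_{12})$ equals $\kappa_{D'_1}(a)+\kappa_{D'_2}(a)$, and $\kappa_{D'_i}(a)$ comes from $P(C_i)$.
\end{proof}

\subsection{Induction on the dimension}
Choose an injective resolution $E\to I^\bullet$ in $\MNST$. For $B\in\sB$ put
\[\Delta_0(B)=\Cone\big(E(B^h)\to E(B^h[1/\pi])\big),\qquad\Delta(B)=\Cone\big(I^\bullet(B^h)\to I^\bullet(B^h[1/\pi])\big).\]
The cohomology of $\Delta_0$ is $T_E$ in degree $-1$ and $Q_E$ in degree $0$. By Nisnevich excision there is a natural exact triangle
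\begin{equation}\label{tri}
I^\bullet(B)\to I^\bullet(B[1/\pi])\to\Delta(B)\xrightarrow{+1}.
\end{equation}
Hence $\Delta$ has Mayer--Vietoris sequences for the covers \eqref{laurent}.

\begin{thm}\label{poly}
If $B$ is valuative, then $\Delta_0(B[z_1,\dots,z_n])\to\Delta(B[z_1,\dots,z_n])$ is a quasi-isomorphism for every $n\ge0$.
\end{thm}

\begin{proof}
If $\pi\in B^\times$, both complexes vanish. The case $n=0$ is Lemma \ref{point}. Assume the result for $n$, and let $B$ be valuative with $\pi\notin B^\times$. For a planar $B$-algebra $B'$, let $h^q(B')$ be the cohomology of the cone of
\[\Delta_0(B'[z_1,\dots,z_n])\to\Delta(B'[z_1,\dots,z_n]).\]
We show that $h^*$ vanishes on all planar algebras; the case $B'=B[z]$ is the result for $n+1$.

For $f\in B'[1/\pi]$, the spectra of the algebras \eqref{laurent} are two compact sets covering $\sM(B')$, and their intersection. By Proposition \ref{ML}, $\Delta_0(-[z_1,\dots,z_n])$ takes this square to a homotopy cartesian square. So $h^*$ has Mayer--Vietoris sequences for these covers.

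Suppose that $h^*\ne0$, and let $q$ be the least degree in which it is nonzero on some planar algebra. Choose a nonzero class $\alpha$ of this degree. The isomorphism classes of planar algebras form a set, ordered by the existence of a map compatible with $A[z]$, and $h^q$ commutes with filtered colimits. By Zorn's lemma there is a maximal $B'$ on which $\alpha$ remains nonzero. For every $f\in B'[1/\pi]$, the map
\[h^q(B')\to h^q(B'[f])\oplus h^q(B'[f^{-1}])\]
is injective, by the choice of $q$. By maximality $B'$ is valuative. Then $h^q(B')=0$ by the induction hypothesis, a contradiction.
\end{proof}

\begin{cor}\label{disc}
The pair $\A^n_K\otimes(\A^1,a\cdot0)$ is acyclic for all $n\ge0$, $a\ge1$ and all fields $K/k$.
\end{cor}

\begin{proof}
Let $B=K[t,z_1,\dots,z_n]$ with $\pi=t^a$, and let $G$ be the restriction of $E$ to smooth schemes, which is a reciprocity sheaf. Apply Theorem \ref{poly} to $K[t]_{(t)}$. It gives $H^q(\Delta(B))=0$ for $q>0$, and $H^0(\Delta(B))=Q_E(B)$. By \eqref{tri} and Lemma \ref{std}, we get $H^q(B,E)=0$ for $q\ge2$, and
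\[H^1(B,E)=\Coker\big(G(\Spec B[1/t])\oplus E(B^h)\to G(\Spec B^h[1/t])\big).\]
The image of $E(B^h)$ contains that of $G(\Spec B^h)$. With the latter group in place of $E(B^h)$, the cokernel embeds in $H^1_\Nis(\A^{n+1}_K,G)$ by Mayer--Vietoris. This group vanishes by Lemma \ref{std}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T2}}\label{s.end}
Part (1) follows from Corollary \ref{disc}, Proposition \ref{reduction} and \eqref{ss}.

For (2), choose $r>1$ with $rM^\infty\le M^\infty+|M^\infty|$. The pairs $M$ and $M^+$ have the same modifications. For $N$ \'etale over a modification of $M$, let $N^+$ be $\Nb$ with the pull-back of the modulus of $M^+$. For $s<r$, the identity of $N^\circ$ is a section of $\Ztr(N^{(s)})$ over $N^+$. Evaluation at this section gives a factorisation
\[F_N\to F^{<r}_N\to F_{N^+}\]
of the natural map, compatible with change of $N$. The diagonal arrow is the composite
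\[H^q(M,F)\to H^q(M,F^{<r})\xleftarrow{\ \sim\ }H^q_\Nis(\Mb,F^{<r}_M)\to H^q_\Nis(\Mb,F_{M^+}).\]
Both triangles commute by this compatibility and Theorem \ref{T1}.\qed

\subsection{Proof of Theorem \ref{T3}}
The sheaf $\Omega^1$ of differentials over $k$ has transfers, and the transpose of a finite flat map of smooth schemes acts by the trace, which is linear over the base \cite[Appendix A]{KSY1}. Put
\[L=(\P^1,2\infty)\otimes(\P^1,0+\infty),\]
with coordinates $x,u$. The form $x\,du/u$ defines a map from $\Ztr(L)$ to the sheaf $M\mapsto\Omega^1(M^\circ)$. Let $F\in\MNST$ be its image.

The source and the target satisfy (ii), and $\tau_!$ is exact and fully faithful \cite[\S2.4]{KMSY1}. So the presheaf image satisfies (ii). Sheafification preserves (ii) by \cite[Theorem 2]{KMSY2}, so $F$ satisfies it too.

\begin{lemma}\label{bound}
Let $R$ be the henselisation of a smooth scheme at a point of codimension one, with valuation $v$. Let $D$ be an effective divisor on $\Spec R$, and let $b\in R-\{0\}$ satisfy $v(D)\le2v(b)$. For $\omega\in F(\Spec R,D)$, the form $b\omega$ is regular. If $v(D)<2v(b)$, its restriction to the closed point is zero.
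\end{lemma}

\begin{proof}
Sheafification does not change the sections over $(\Spec R,D)$. So $\omega$ is a linear combination of traces of forms $x\,du/u$ from the fraction fields of finite extensions $R'/R$ of discrete valuation rings, where
\[2\max(0,-v(x))+|v(u)|\le v(D).\]
Thus $v(bx)\ge0$, with strict inequality if $v(u)\ne0$ or $v(D)<2v(b)$. So $bx\,du/u$ has the asserted properties over $R'$. They pass to the trace, by functoriality for correspondences.
\end{proof}

Apply the lemma at the generic points of $M^\circ\times\infty$, with $b$ a uniformiser. It shows that a section of $F(M\otimes\bcube)$ has at most a logarithmic pole along $M^\circ\times\infty$. Such a form is the pull-back of its restriction to $M^\circ\times0$. Hence $F$ satisfies (i).

Let $\xi\in\Mb$ be a point as in Theorem \ref{T3}. Shrink $\Mb$ so that $M^\infty=a\dv t$, where $t,y$ are part of a regular system of parameters at $\xi$. The function
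\[f=\frac{y^2-t}{ty}\]
defines a morphism $M^\circ\to\P^1$, and the closure of its graph is a modification of $M$. Cover it by the inverse images of $\P^1-\{0\}$ and $\P^1-\{\infty\}$, and let $W$ be their intersection. On $\overline W$ the function $f$ is a unit and $y^2=t(1+fy)$. So $1+fy$ is a unit, and $W^\infty=2a\dv y$. Thus $(y^{-a},f)$ is a morphism $W\to L$, and
\[\omega=y^{-a}\,df/f\in F(W).\]
We claim that its Mayer--Vietoris boundary $\alpha\in H^1(M,F)$ has nonzero germ at $\xi$.

Adjoin $w=y^2/t-1$ to $\sO_{\Mb}$, and let $S$ be the henselisation at the point $w=0$ above $\xi$. There $t=y^2/(1+w)$. So $S$ is regular, $y,w$ are part of a regular system of parameters, the modulus is $2a\dv y$, and $f=w/y$. If the germ of $\alpha$ vanished, $\omega$ would be a difference of sections of $F$ on the two charts of the blow-up of $\{y=w=0\}$ in $S$. By Lemma \ref{bound} with $b=y^a$, the form $df/f$ would then be a difference of regular forms on these charts. This is impossible: on the closed fibre $\P^1_{k(\xi)}$, the cocycle $df/f$ generates $H^1(\P^1_{k(\xi)},\Omega^1_{\P^1/k(\xi)})$.\qed

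\begin{rk}
For $M=(\A^2,\dv t)$ the class $\alpha$ is defined globally. So $c^1(M,F)$ fails to be surjective already for a reduced line in the plane, in every characteristic.
\end{rk}

\end{document}
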